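\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\uS}{\underline{\mathcal S}}
\newcommand{\ext}{\underline{\mathcal S}^{\rm ext}}
\newcommand{\bk}{\mathbf k}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\ba}{\mathbf a}
\newcommand{\bt}{\mathbf t}
\newcommand{\PV}{\operatorname{PV}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{axioms}[theorem]{Axioms}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{flushleft}
{\Large\bf A Dispersive Proof of the Interpolation Theorem\\
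for Quantum Fields with Indefinite Metric}

\medskip
Claude. Autonomous unpublished manuscript
\end{flushleft}

\begin{abstract}
We give a short proof of the theorem of Albeverio and Gottschalk that a
scattering matrix with polynomial transfer functions is interpolated by a
local, relativistic quantum field with indefinite metric. The truncated
Wightman functions are space-time integrals of products of Klein--Gordon
waves, and the finite time wave operator merely moves the jump of a sign
function in one factor. A single majorant therefore gives temperedness, the
Hilbert space structure condition and the LSZ asymptotic condition. We obtain
the theorem as stated in all space-time dimensions $d\ge3$. For $d=2$ we show
that it holds if and only if the four point transfer function vanishes at
threshold.
\end{abstract}

{\small\noindent{\bf Keywords}: {\it indefinite metric, LSZ asymptotic
condition, form factor functional, dispersive estimate.}}

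\section{Introduction}

The axioms of Morchio and Strocchi \cite{MS} replace the positivity of the
Wightman functions by a Hilbert space structure condition (HSSC). Without
positivity, Haag--Ruelle theory is not available and scattering amplitudes can
diverge \cite{AGW3}. Albeverio and Gottschalk \cite{AG} therefore built
scattering theory on the form factor functional, which collects the mixed
vacuum expectation values of incoming, local and outgoing fields. Their main
result, Theorem 4.5 of \cite{AG}, constructs a local field which obeys the LSZ
asymptotic condition and has prescribed polynomial transfer functions.

Their proof works in momentum space and draws on several other papers. The
locality of the underlying structure functions comes from the analytic
continuation of Euclidean random fields \cite{AGW1}, or more briefly from the
criterion in \cite{Go}, which rests on a theorem of Jost. Temperedness and the
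HSSC come from \cite{AGW2}. The asymptotic limit is derived from a regularity
lemma for many particle phase space integrals, and the freeness of the
asymptotic fields from Haag--Ruelle estimates.

The earlier work closest to ours is that of Gottschalk and Thaler \cite{GT}.
On globally hyperbolic space-times they write the structure functions as
integrals of a product of waves over one vertex. They assume a dispersion
condition, which they note is valid in four dimensional Minkowski space. Their
test functions have compact support, their asymptotic condition is the
Yang--Feldman equation, and their fields act on an inner product space. The
vertex representation, the pointwise proof of the commutation relations and
the telescoping sum used below are due to them.

The interpolation theorem needs more: estimates in Schwartz norms whose order
does not grow with the number of arguments, convergence of the wave operators,
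and the low dimensions. What we add is that these can all be read off from
formula (\ref{sign}), in which the time parameter of the wave operator occurs
only inside a sign function. Discarding the sign gives one majorant for all
times. For $d\ge4$ the analysis then consists of H\"older's inequality and
dominated convergence. Phase space integrals, analytic continuation and
Haag--Ruelle theory are not needed.

The theorem is stated in \cite{AG} without restriction on the dimension. For
$d=2$ that statement is false, for instance for constant nonzero transfer
functions. We determine exactly when it holds there.

Section 2 and Appendix A contain the axioms and the reconstruction of fields,
following \cite{MS,Hof}. In Section 3 we construct the majorant, and in
Section 4 we prove the theorem. Section 5 shows that the extra hypothesis for
$d=2$ is necessary. Appendix B proves the standard dispersive estimate and
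treats three low dimensional cases. No result of the papers just discussed is
used without proof. We take for granted Hermite expansions of Schwartz
functions, the locality and positivity of the free field, the support
properties of the retarded and advanced fundamental solutions and, in
Section 5 only, stationary phase.

\section{Axioms and reconstruction of the fields}

Let $\R^d$, $d\ge2$, carry the Minkowski product
$k\cdot x=k^0x^0-\bk\cdot\bx$, and fix a mass $m>0$. We write
\[
\omega=\sqrt{|\bk|^2+m^2},\qquad
\delta^\pm_\mu(k)=\theta(\pm k^0)\,\delta(k^2-\mu^2),\qquad
\delta^\pm=\delta^\pm_m,
\]
and $\bar V^+_\mu=\{k:k^0\ge0,\ k^2\ge\mu^2\}$. A \emph{multiplier} is a smooth
function all of whose derivatives are polynomially bounded.

Test functions $f\in\cS_n=\cS(\R^{dn})$ are always written in momentum space,
and $q=k_1+\dots+k_n$. The corresponding position space function is
$\check f=(2\pi)^{-dn/2}\int e^{i\sum k_l\cdot x_l}f\,dk$. The Borchers algebra
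$\uS=\bigoplus_{n\ge0}\cS_n$ has the product $\otimes$, the involution
$f^*(k_1,\dots,k_n)=\overline{f(-k_n,\dots,-k_1)}$ and the usual action
$\alpha$ of the proper orthochronous Poincar\'e group. Translations act by
$\alpha_yf=e^{-iq\cdot y}f$.

The extended algebra $\ext$ is built in the same way from test functions with
three components, labelled $a=\rm in,loc,out$. Thus a functional on $\ext$ has
components indexed by $\ba\in\{{\rm in,loc,out}\}^n$. The embedding of $\uS$
as the part with all labels equal to $a$ is denoted by $J^a$.

\begin{axioms}\label{ax}
For a functional $W=(W_n)$ on $\uS$ we require:

\noindent A1) $W_n\in\cS_n'$ and $W_0=1$.

\noindent A2) $W$ is Poincar\'e invariant.

\noindent A3) On $\supp W_n$ one has $q=0$ and $k_r+\dots+k_n\in\bar V_0^+$
for $2\le r\le n$.

\noindent A4) $W$ annihilates the two-sided ideal generated by the commutators
of $f,h\in\cS_1$ with $\supp\check f$ and $\supp\check h$ space-like
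separated.

\noindent A5) (HSSC) $|W(f^*\otimes h)|\le\|f\|\,\|h\|$ for a continuous
Hilbert seminorm $\|\cdot\|$.

\noindent A6) $W(f\otimes\alpha_{\lambda y}h)\to W(f)W(h)$ as
$\lambda\to\infty$, for space-like $y$.

\noindent A7) $W(f^*)=\overline{W(f)}$.
\end{axioms}

The truncation $W^T$ is defined by $W_0^T=0$ and
\begin{equation}\label{trunc}
W_n=\sum_P\ \bigotimes_{B\in P}W^T_{|B|}\big((k_l)_{l\in B}\big),
\end{equation}
where $P$ runs over the partitions of $\{1,\dots,n\}$ and each block keeps its
natural order. On $\ext$ every argument carries its label along. The
\emph{truncated axioms} are temperedness, A2)--A4), A7), and A6) with limit
zero for $f,h$ without constant term. There is a \emph{mass gap} $m_0$ if
$W^T$ fulfills A3) with $\bar V^+_{m_0}$ in place of $\bar V^+_0$.

Let $H=1+|k|^2-\sum_\mu\partial_\mu^2$ be the Euclidean harmonic oscillator on
$\R^d$, with orthonormal eigenfunctions $e_\beta$ and eigenvalues
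$\lambda_\beta=2|\beta|+d+1$, $\beta\in\mathbb N_0^d$. The norms
\[
|f|_N=\|(H^N)^{\otimes n}f\|_{L^2}
\]
generate the topology of $\cS_n$, and Hermite expansions converge in this
topology \cite[Appendix to V.3]{RS}. A functional has \emph{uniform order} if
all its components are bounded with respect to $|\cdot|_N$ for one and the
same $N$. The norm $|\cdot|_N$ is Fourier invariant, and it is dominated by
the Schwartz norm with $2N$ derivatives and a weight of degree $2N+d$ in each
argument. So uniform order implies the $\gamma$-continuity (A5$'$) required in
\cite{AG}.

\begin{proposition}\label{rec}
Let $F$ be a functional on $\uS$ or $\ext$ which fulfills {\rm A1), A2), A7)}
and whose truncation has uniform order. Then $F$ fulfills the HSSC. There are a
separable Hilbert space $\mathcal H$, a self-adjoint $\eta$ with $\eta^2=1$, a
unit vector $\Psi_0=\eta\Psi_0$ and a representation $\Phi$ of the algebra on
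the dense subspace $\mathcal D=\{\Phi(f)\Psi_0\}$ such that, with
$\langle\cdot,\cdot\rangle=(\cdot,\eta\,\cdot)$,
\begin{equation}\label{matel}
\langle\Phi(f)\Psi_0,\Phi(g)\Phi(h)\Psi_0\rangle=F(f^*\otimes g\otimes h).
\end{equation}
The formula $\mathsf U\Phi(f)\Psi_0=\Phi(\alpha f)\Psi_0$ defines an
$\eta$-unitary representation of the Poincar\'e group on $\mathcal D$.
\end{proposition}

The proof is in Appendix A. Operators on $\mathcal D$ are given the topology
of their matrix elements. By (\ref{matel}), $\Phi$ is then a continuous
$*$-representation, and $\mathsf U$ is continuous.

\section{Construction of a time independent majorant}

Fix a real $\varphi\in C_0^\infty((-m^2,m^2))$ which equals $1$ near $0$. For
$\sigma=\pm$ let $\chi^\sigma=\theta(\sigma k^0)\varphi(k^2-m^2)$ and
$\xi_\sigma=k^0-\sigma\omega$. The wave operators of \cite{AG} are given by the
multipliers
\[
\chi^{\rm loc}_t=1,\qquad
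\chi^{\rm out}_t=\chi^{\rm in}_{-t}=\sum_\sigma\chi^\sigma e^{it\xi_\sigma},
\qquad
\chi^\ba_\bt=\prod_{l=1}^n\chi^{a_l}_{t_l}(k_l).
\]
Note that $\chi^a_t\delta^\pm=\delta^\pm$. We write $\Omega^a_\bt$ for the
operator on $\uS$ which multiplies each $\cS_n$ by $\chi_\bt^{(a,\dots,a)}$.

\begin{definition}
The \emph{form factor functional} $F$ of $W$ is the functional on $\ext$ with
components $F^\ba(f)=\lim_{\bt\to\infty}W_n(\chi^\ba_\bt f)$. Here the $t_l$
tend to $+\infty$ one after another, and the result must not depend on their
order. The \emph{scattering matrix} is
$F(J^{\rm in}f\otimes J^{\rm out}h)$. Its truncated component $S^T_{r,n-r}$ is
the component of $F^T$ with $r$ labels in followed by $n-r$ labels out.
\end{definition}

By \emph{propagators} we mean $\delta^+$, $\delta^-$ and the distributions
\begin{gather*}
\Delta^a_t=\chi^a_t\,\PV\frac1{k^2-m^2}\quad(t\in\R),\\
\Delta^{\rm loc}_\infty=\PV\frac1{k^2-m^2},\qquad
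\Delta^{\rm out}_\infty=-\Delta^{\rm in}_\infty=i\pi(\delta^+-\delta^-).
\end{gather*}
For $T\in\cS_n'$ and $f\in\cS_n$ we define a smooth function on space-time by
\[
T[f](x)=T(e^{iq\cdot x}f).
\]
If $T=D_1\otimes\dots\otimes D_n$ and $f=f_1\otimes\dots\otimes f_n$, this is
the pointwise product $\prod_lD_l[f_l](x)$.

The following decay estimate for Klein--Gordon waves is classical
(cf.\ \cite{Ru}). A short proof is included in Appendix B.

\begin{lemma}\label{disp}
For $h\in\cS(\R^{d-1})$ let
$w(s,\bx)=\int e^{i\sigma\omega s-i\bk\cdot\bx}h(\bk)\,d\bk$. There is a
continuous seminorm $\|\cdot\|_*$ such that
\begin{equation}\label{decay}
\|w(s,\cdot)\|_{L^2}\le\|h\|_*,\qquad
\|w(s,\cdot)\|_{L^\infty}\le\|h\|_*\,(1+|s|)^{-(d-1)/2}.
\end{equation}
\end{lemma}

\begin{proposition}\label{major}
{\rm (i)} $\Delta^a_t\to\Delta^a_\infty$ in $\cS_1'$ as $t\to+\infty$.

\noindent{\rm (ii)} There are $C$ and $N$ with the following property. For
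every $n\ge2$ and $f\in\cS_n$ there is a function $U_f$ such that
$|T[f]|\le U_f$ for all tensor products $T$ of $n$ propagators, and
\begin{equation}\label{vertex}
\int U_f(s,\bx)\,d\bx\le C^n|f|_N\,(1+|s|)^{-\nu},\qquad
\nu=\tfrac12(n-2)(d-1).
\end{equation}
\end{proposition}

\begin{proof}
We begin with $f\in\cS_1$. Since $k^2-m^2=\xi_+\xi_-$, we have
\begin{equation}\label{poles}
\Delta^a_t=\sum_\sigma b^\sigma e^{i\tau\xi_\sigma}\PV\frac1{\xi_\sigma},
\qquad\tau=-t,\,0,\,t\ \text{ for }a=\rm in,\,loc,\,out.
\end{equation}
Here $b^\sigma=\sigma/2\omega$ for $a=\rm loc$, and
$b^\sigma=\chi^\sigma/(k^0+\sigma\omega)$ otherwise. Both are multipliers, and
both equal $\sigma/2\omega$ at $\xi_\sigma=0$. Put
\[
h^\sigma_u(\bk)=\int e^{iu\xi}\,(b^\sigma f)(\sigma\omega+\xi,\bk)\,d\xi .
\]
This is a Schwartz function of $(u,\bk)$ which depends continuously on $f$. Let
$w^\sigma_u$ be the wave of Lemma \ref{disp} with amplitude $h_u^\sigma$. The
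Fourier transform of the sign function,
$e^{iy\xi}\PV\frac1\xi=\frac i2\int\sgn(y-u)e^{iu\xi}du$, and Fourier inversion
give
\begin{equation}\label{sign}
\begin{aligned}
\Delta^a_t[f](x)&=\frac i2\sum_\sigma\int\sgn(x^0+\tau-u)\,w^\sigma_u(x)\,du,\\
\delta^\sigma[f](x)&=\frac\sigma{2\pi}\int w^\sigma_u(x)\,du .
\end{aligned}
\end{equation}
As $\tau\to\pm\infty$ the sign tends to $\pm1$. Taking $x=0$ proves (i).

Let $U_f=\sum\int|w^\sigma_u|\,du$, where the sum runs over $\sigma$ and the
two choices of $b^\sigma$. By (\ref{sign}), $|D[f]|\le U_f$ for every
propagator $D$. By Minkowski's inequality, $U_f$ obeys the bounds
(\ref{decay}) with the continuous seminorm
$\|f\|_{**}=\sum\int\|h^\sigma_u\|_*\,du$.

Now expand $f\in\cS_n$ as $\sum c_{\beta_1\dots\beta_n}
e_{\beta_1}\otimes\dots\otimes e_{\beta_n}$, and put
$U_f=\sum|c_{\beta_1\dots\beta_n}|\prod_lU_{e_{\beta_l}}$. Then
$|T[f]|\le U_f$. Estimating two factors in $L^2$ and the others in $L^\infty$,
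we get
\[
\int U_f(s,\bx)\,d\bx\le(1+|s|)^{-\nu}
\sum|c_{\beta_1\dots\beta_n}|\prod_l\|e_{\beta_l}\|_{**}.
\]
Choose $N$ with $\|e_\beta\|_{**}\le C\lambda_\beta^{N-d}$. Since
$\sum_\beta\lambda_\beta^{-2d}<\infty$, the Cauchy--Schwarz inequality gives
(\ref{vertex}).
\end{proof}

\section{The interpolation theorem}

The data are a sequence of transfer functions and a two point function.

\begin{condition}\label{cond}
The $M_n(k_1,\dots,k_n)$ are real polynomials, symmetric in their arguments and
invariant under the full Lorentz group. Their degree in each argument is at
most $L$, with $L$ independent of $n$, and $M_2=1$. The function $\rho\ge0$ on
$[m_0,\infty)$ is locally integrable and polynomially bounded, and
$0<m_0\le m$.
\end{condition}

The requirement $m_0\le m$ is no restriction, as $\rho$ can be extended by
zero. Following \cite{AG}, we put $W_0^T=W_1^T=0$,
\begin{equation}\label{two}
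W_2^T=\Big[\delta^-(k_1)+\int_{m_0}^\infty\delta^-_\mu(k_1)\rho(\mu)\,d\mu\Big]
\delta(q),
\end{equation}
and for $n\ge3$
\begin{equation}\label{Wn}
\begin{gathered}
W_n^T=M_n\sum_{j=1}^nT_j(\Delta^{\rm loc}_\infty)\,\delta(q),\\
\text{where}\quad
T_j(D)=(\delta^-)^{\otimes(j-1)}\otimes D\otimes(\delta^+)^{\otimes(n-j)}.
\end{gathered}
\end{equation}
Without the factor $M_n$ these are the structure functions. The product with
$\delta(q)$ is defined by an approximate identity, that is, by an adiabatic
limit at the vertex.

\begin{definition}
The value of $T\delta(q)$ on $f$ is
\[
I(T,f)=\lim_{\varepsilon\to0}\,(2\pi)^{-d}\int g(\varepsilon x)\,T[f](x)\,dx,
\]
provided the limit exists and is the same for all $g\in\cS(\R^d)$ with
$g(0)=1$. Multiplication by $M_n$ is applied to the test function.
\end{definition}

Remark \ref{pv} shows that this agrees with the principal value prescription
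of \cite{AG}. For $d=2$ we need the threshold condition
\begin{equation}\label{T}
M_4(-p,-p,p,p)=0\qquad\text{for }p^2=m^2,\ p^0>0.
\end{equation}
By Lorentz invariance the left hand side does not depend on $p$.

\begin{theorem}\label{main}
Assume Condition \ref{cond}, and for $d=2$ also {\rm(\ref{T})}. Then
{\rm(\ref{two})} and {\rm(\ref{Wn})} define a functional $W^T$ with the
following properties.

\noindent{\rm (i)} $W^T$ fulfills the truncated axioms with mass gap $m_0$ and
has uniform order, and $W$ fulfills Axioms \ref{ax}. The form factor functional
$F$ exists, is Poincar\'e invariant and fulfills the HSSC. Its truncation has
uniform order and components $\lim_{\bt\to\infty}\chi^\ba_\bt W_n^T$.

\noindent{\rm (ii)} For $n\ge3$ and $0\le r\le n$,
\[
S^T_{r,n-r}=2\pi i\,M_n\prod_{l=1}^r\delta^-(k_l)\prod_{l=r+1}^n\delta^+(k_l)\;
\delta(q).
\]

\noindent{\rm (iii)} Let $\Phi$ be obtained from $F$ by Proposition \ref{rec}.
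The fields $\phi^a=\Phi\circ J^a$ are local and covariant, and they obey the
spectral condition. The field $\phi^{\rm loc}$ has the Wightman functional $W$,
the fields $\phi^{\rm in/out}$ are free of mass $m$ with scattering matrix
{\rm(ii)}, and
\begin{equation}\label{lsz}
\lim_{\bt\to\infty}\phi^{\rm loc}(\Omega_\bt^{\rm in/out}g)=\phi^{\rm in/out}(g)
\qquad(g\in\uS).
\end{equation}
The form $\langle\cdot,\cdot\rangle$ is positive semidefinite on each of the
spaces $\mathcal H^{\rm in/out}=\overline{\phi^{\rm in/out}(\uS)\Psi_0}$.
\end{theorem}

The analytic part of the proof is the next proposition.

\begin{proposition}\label{exist}
Under the hypotheses of the theorem there is an $N'$ such that for all $n\ge3$,
all $j$ and all propagators $D$, the limit $I(T_j(D),M_nf)$ exists and is
bounded by $c_n|f|_{N'}$. Moreover
\[
I(T_j(\Delta^a_t),M_nf)\to I(T_j(\Delta^a_\infty),M_nf)\qquad(t\to+\infty).
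\]
\end{proposition}

\begin{proof}
If $\nu>1$, then $U_{M_nf}$ is integrable over space-time by (\ref{vertex}).
So $I$ is an absolutely convergent integral, bounded by a multiple of
$|M_nf|_N\le c_n|f|_{N+L}$. Its integrand converges pointwise as $t\to+\infty$,
by Proposition \ref{major} (i), and dominated convergence applies.

This covers all pairs $(d,n)$ except $(3,3)$, $(2,3)$ and $(2,4)$, and hence
finishes the proof for $d\ge4$. The three remaining pairs are treated in
Appendix B. Being finite in number, they do not affect the uniformity of the
order.
\end{proof}

We also note that for every tensor product $T$ of $n\ge3$ propagators
\begin{equation}\label{cons}
I(T,q^\mu f)=0.
\end{equation}
Indeed, $T[q^\mu f]$ is a derivative of $-iT[f]$. After an integration by
parts, (\ref{vertex}) and $\nu\ge\frac12$ bound the integral in the definition
of $I$ by a multiple of
$\varepsilon\int(1+\varepsilon|s|)^{-1}|s|^{-1/2}ds=O(\varepsilon^{1/2})$.

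\begin{remark}\label{pv}
One can also take the principal value last. Replace $\PV(1/\xi_\sigma)$ in
(\ref{poles}) by $\xi_\sigma/(\xi_\sigma^2+\kappa^2)$. Then (\ref{Wn}) becomes
an ordinary measure, and the sign in (\ref{sign}) acquires the factor
$e^{-\kappa|x^0+\tau-u|}$. The majorant is unaffected, so the proof of
Proposition \ref{exist} shows that these measures tend to $W_n^T$ as
$\kappa\to0$.
\end{remark}

\noindent{\bf Proof of statement (i).}
{\it Step 1) The form factor functional.} For $n\ge3$ and
$\bt\in(\R\cup\{\infty\})^n$ put
\begin{equation}\label{Ft}
F^{T,\ba}_\bt(f)=\sum_{j=1}^nI\big(T_j(\Delta^{a_j}_{t_j}),M_nf\big).
\end{equation}
For finite $\bt$ this equals $W_n^T(\chi^\ba_\bt f)$, because
$\chi^a_t\delta^\pm=\delta^\pm$. By Proposition \ref{exist} it is continuous at
$t_l=\infty$ in each variable.

For $n=2$, the integral over $\mu$ in (\ref{two}) is a locally integrable
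tempered density $\varrho(k_1)$, and
\[
W_2^T(\chi^\ba_\bt f)=\int\big[\delta^-(k)
+\chi^{a_1}_{t_1}(k)\chi^{a_2}_{t_2}(-k)\varrho(k)\big]f(k,-k)\,dk .
\]
If $a_l\ne\rm loc$ and $t_l\to\infty$, the second term tends to zero by the
Riemann--Lebesgue lemma in $k^0$. So $F^{T,\ba}_\bt$ extends to infinite times
with the same separate continuity. At $\bt=(\infty,\infty)$ it equals
$\delta^-(k_1)\delta(q)$, unless both labels are loc.

Define $F^\ba_\bt$ from the $F^{T,\ba}_\bt$ by (\ref{trunc}). In each term a
given $t_l$ occurs in one factor only, and the tensor product of distributions
is separately continuous. Hence
\begin{equation}\label{sep}
F^\ba_\bt(f)\ \text{ is continuous at $t_l=\infty$ in each variable.}
\end{equation}
Thus $F$ exists, and $F^T$ is given by the values of $F^{T,\ba}_\bt$ at
$\bt=(\infty,\dots,\infty)$. It has uniform order by Proposition \ref{exist}.
Since $W=F\circ J^{\rm loc}$, we verify the axioms for $F^T$ and $F$ where
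possible. Invariance, the spectral property, Hermiticity and locality of the
two point functions follow from those of free fields of mass at least $m_0$.

\smallskip
{\it Step 2) Invariance, spectrum and Hermiticity.} Let $n\ge3$. By
(\ref{cons}), $F^T$ is translation invariant and supported in $\{q=0\}$. It is
Lorentz invariant because $M_n$, $\delta^\pm$ and $\Delta^a_\infty$ are, and
because $I$ does not depend on $g$. On the support of the $j$-th term of
(\ref{Ft}), the vector
\[
k_r+\dots+k_n=-(k_1+\dots+k_{r-1})\qquad(2\le r\le n)
\]
lies in $\bar V^+_m$: use the left hand side if $r>j$ and the right hand side
if $r\le j$. The map $D(k)\mapsto\overline{D(-k)}$ fixes $\Delta^a_\infty$ and
exchanges $\delta^+$ with $\delta^-$. Combined with reversal of the arguments
and labels, it turns the $j$-th term into the $(n+1-j)$-th. As $M_n$ is real,
even and symmetric, $F^T$ is Hermitian.

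Invariance and Hermiticity pass to $F$ by (\ref{trunc}). So does A3), since a
block contributes to $k_r+\dots+k_n$ a vector in $\bar V^+_{m_0}$ if it has
elements on both sides of the cut, and zero otherwise. The HSSC for $F$ and $W$
now follows from Proposition \ref{rec}.

\smallskip
{\it Step 3) Commutators.} Let $n\ge3$ and $a_l=a_{l+1}=a$. The terms of
$\sum_jT_j(\Delta^{a_j}_\infty)$ with $j\ne l,l+1$ are symmetric in
$k_l,k_{l+1}$. Subtracting the transposed sum therefore leaves
$(\delta^-)^{\otimes(l-1)}\otimes Z\otimes(\delta^+)^{\otimes(n-l-1)}$, where
\[
Z=\Delta^a_\infty\otimes(\delta^+-\delta^-)
-(\delta^+-\delta^-)\otimes\Delta^a_\infty .
\]
For $a=\rm in,out$ we have $Z=0$. For $a=\rm loc$,
\[
2\pi i\,Z=\Delta_{\rm adv}\otimes\Delta_{\rm ret}
-\Delta_{\rm ret}\otimes\Delta_{\rm adv},\qquad
\Delta_{\rm ret/adv}=\Delta^{\rm loc}_\infty\pm i\pi(\delta^+-\delta^-).
\]
These are the retarded and advanced propagators: if $\check f$ has compact
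support, then $\Delta_{\rm ret/adv}[f]$ is supported in
$\supp\check f\pm\bar V_0^+$. The past of a set does not meet the future of a
set which is space-like to it. So $Z[f\otimes h]$ vanishes identically if
$\check f$ and $\check h$ have space-like separated compact supports.

The factor $M_n$ is symmetric, and it turns a product of test functions into a
finite sum of products without enlarging supports in position space. Hence the
components of $F^T$ with $n\ge3$ vanish when two neighbouring arguments are
replaced by $c=[J^af,J^ah]$, provided that $a\ne\rm loc$ or the supports are
space-like separated. By continuity, the supports need not be compact.

In (\ref{trunc}), the partitions which separate the two arguments of $c$ cancel
in pairs. By what we have just shown, only those survive in which these two
arguments form a block. Under the same proviso, therefore,
\begin{equation}\label{comm}
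F(v\otimes c\otimes v')=F^T(c)\,F(v\otimes v')\qquad(v,v'\in\ext).
\end{equation}
For space-like separated supports $F^T(c)=0$. This proves A4) for $W^T$ and
$W$.

\smallskip
{\it Step 4) The cluster property.} We use the standard argument from the mass
gap and locality (cf.\ \cite{Ru}). For $f\in\cS_r$ and $h\in\cS_{r'}$ with
$r,r'\ge1$, let $\Gamma(f,h)$ be either $W^T(f\otimes h)$ or
$W(f\otimes h)-W(f)W(h)$. By Step 2, on the support of $\Gamma$ the second
group of arguments has total energy at least $m_0$, and the first has total
energy at most $-m_0$. Let $h'$ be $h$ times a smooth function of its total
energy which equals $1$ on $[m_0/2,\infty)$ and $0$ on $(-\infty,0]$. Then
\[
\Gamma(f,\alpha_{\lambda y}h)
=\Gamma(f,\alpha_{\lambda y}h')-\Gamma(\alpha_{\lambda y}h',f),
\]
and this is the value of $W^T$, respectively $W$, on
$[f,\alpha_{\lambda y}h']$. Cut off $\check f$ and $\check h'$ smoothly to
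$|x_l|\le\kappa\lambda$. For space-like $y$ and small fixed $\kappa$, the
commutator of the cut off functions is annihilated by A4). The errors decrease
faster than any power of $\lambda$ in every Schwartz norm, while translation
increases these norms only polynomially. So
$\Gamma(f,\alpha_{\lambda y}h)\to0$.

\medskip
\noindent{\bf Proof of statement (ii).}
Let $X_j=(\delta^-)^{\otimes j}\otimes(\delta^+)^{\otimes(n-j)}$. Then
$T_j(\delta^+-\delta^-)=X_{j-1}-X_j$, so
\[
\sum_{j\le r}T_j(\Delta^{\rm in}_\infty)+\sum_{j>r}T_j(\Delta^{\rm out}_\infty)
=2\pi i\,X_r-i\pi(X_0+X_n).
\]
The measures $X_0$ and $X_n$ are supported in $|q^0|\ge nm$, so their products
with $\delta(q)$ vanish. This proves (ii), and shows that $S^T_{r,n-r}=0$ for
$r=0$ and $r=n$.

\medskip
\noindent{\bf Proof of statement (iii).}
We read everything off from (\ref{matel}). Covariance and the spectral
condition follow from Step 2. By (\ref{comm}), each $\phi^a$ is local on all of
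$\mathcal D$, and $\phi^{\rm in/out}$ obey the canonical commutation relations
there. They also obey the Klein--Gordon equation, because in $F^T$ an argument
labelled in or out occurs only in $\delta^\pm$. By (ii) with $r=0,n$ and
Step 1, their vacuum expectation values are those of the free field. These are
positive, so $\langle\cdot,\cdot\rangle$ is positive semidefinite on
$\phi^{\rm in/out}(\uS)\Psi_0$, and by continuity on its closure.

Finally, the matrix element of $\phi^{\rm loc}(\Omega^a_\bt g)$ between
$\Phi(f)\Psi_0$ and $\Phi(h)\Psi_0$ is a finite sum of values of the
$F^\ba_\bt$ on the components of $f^*\otimes J^ag\otimes h$. The times are
finite in the arguments of $g$ and infinite in all others. So (\ref{lsz}) is a
special case of (\ref{sep}). \qed

\section{Divergence at the two dimensional threshold}

We show that (\ref{T}) cannot be dropped, however the singular product in
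(\ref{Wn}) is interpreted. Multiplication by $k_2^2-m^2$ cancels the pole in
the term $j=2$ and annihilates the other terms. So any interpretation must
satisfy
\begin{equation}\label{eom}
(k_2^2-m^2)\,W_4^T=M_4\,\delta^-(k_1)\,\delta^+(k_3)\,\delta^+(k_4)\,\delta(q),
\end{equation}
where the right hand side is an ordinary measure.

\begin{proposition}
Let $d=2$, suppose that {\rm(\ref{T})} fails, and let $W_4^T\in\cS_4'$ satisfy
{\rm(\ref{eom})}. Then there are $f\in\cS_4$ and $c\ne0$ with
\[
A(t):=W_4^T\big(\chi_t^{\rm out}(k_2)f\big)=c\log t+O(1)\qquad(t\to+\infty).
\]
In particular, the form factor functional does not exist.
\end{proposition}

\begin{proof}
Take a smooth $f\ge0$ which is positive at a point $(-p,-p,p,p)$ as in
(\ref{T}), with compact support so small that $\chi^-(k_2)=1$ on it. There
$\chi_t^{\rm out}(k_2)=e^{it\xi}$ with
$\xi=k_2^0+\omega_2=(k_2^2-m^2)/(k_2^0-\omega_2)$. Put $\bk_1=-z$,
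$\bk_3=z+u$ and $\bk_4=z+v$. By (\ref{eom}),
\[
A'(t)=i\int e^{it\xi}\,
\frac{M_4f}{8\omega_1\omega_3\omega_4\,(k_2^0-\omega_2)}\,du\,dv\,dz,
\]
where now $\xi=\omega(z)-\omega(z+u)-\omega(z+v)+\omega(z+u+v)$. Since
$\omega''>0$, the only critical point in $(u,v)$ is the origin. There $\xi=0$,
and the Hessian has the eigenvalues $\pm\omega''(z)$. For such a phase and a
smooth compactly supported amplitude $b$, stationary phase
\cite[Section 7.7]{Ho} gives
\[
\int e^{it\xi}\,b(z,u,v)\,du\,dv=\frac{2\pi\,b(z,0,0)}{t\,\omega''(z)}+O(t^{-2}),
\]
locally uniformly in $z$. At $u=v=0$ the polynomial $M_4$ is a nonzero constant
and $k_2^0-\omega_2=-2\omega(z)$. Hence $A'(t)=c/t+O(t^{-2})$ with $c\ne0$. The
other terms of $W_4$ are products of two point functions, and these converge.
\end{proof}

This reflects the known threshold singularity of perturbation theory in two
dimensions, see e.g.\ \cite[Appendix C.3]{CFK}.

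\begin{remark}
The argument of \cite{AG} misses this case because its Lemma 4.9 asserts that
the phase space integrals are twice differentiable, which fails at thresholds.
For example, if $d=4$, $n=3$ and the test function is locally constant, the
integral is proportional to $\theta(k^2-4m^2)\sqrt{1-4m^2/k^2}$. Theorem
\ref{main} shows that the interpolation theorem is nevertheless correct for
$d\ge3$.
\end{remark}

\appendix

\section{Proof of Proposition \ref{rec}}

The argument is the usual one \cite{MS,Hof,AGW2}. The norm $|\cdot|_N$ is a
Hilbert tensor product norm, invariant under permutations of the arguments. On
$\ext$ we sum its square over the labels. Tensor products of bounded
functionals are therefore bounded, and (\ref{trunc}) gives
$|F_n(f)|\le c_n|f|_N$ with $N$ independent of $n$. Let
$b_n=\max(1,c_0,\dots,c_{2n})$, so that $c_{n+n'}\le b_nb_{n'}$. By the
Cauchy--Schwarz inequality,
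\[
|F(f^*\otimes h)|\le\sum_nb_n|f_n|_N\sum_{n'}b_{n'}|h_{n'}|_N\le\|f\|\,\|h\|,
\qquad\|f\|^2=\sum_n2^{n+1}b_n^2|f_n|_N^2 .
\]
This is the HSSC.

The algebra splits as $\C1\oplus\ker F$, orthogonally for the Hermitian form
$\langle f,h\rangle=F(f^*\otimes h)$. On the $\|\cdot\|$-completion of $\ker F$
this form is $(f,Ah)$ with a bounded self-adjoint $A$. Divide by $\ker A$ and
complete with respect to $(f,|A|h)$ to get a separable Hilbert space
$\mathcal H_1$. Put $\mathcal H=\C1\oplus\mathcal H_1$, $\Psi_0=1$ and
$\eta=1\oplus\sgn A$. The natural map of the algebra into $\mathcal H$ has
dense range $\mathcal D$ and carries $\langle\cdot,\cdot\rangle$ to
$(\cdot,\eta\,\cdot)$. Its kernel is the null space of
$\langle\cdot,\cdot\rangle$, which is a Poincar\'e invariant left ideal. So
left multiplication and $\alpha$ descend to $\mathcal D$ and give $\Phi$ and
$\mathsf U$. \qed

\section{Proof of Lemma \ref{disp} and end of the proof of
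Proposition \ref{exist}}

\noindent{\it Proof of Lemma \ref{disp}.} The $L^2$ bound is Plancherel's
theorem. For $|s|\le1$ we use $|w|\le\|h\|_{L^1}$. For $|s|\ge1$ we use the
familiar device of squaring the integral:
\[
|w(s,\bx)|^2\le\int d\by\,\Big|\int
e^{i\sigma s(\omega(\bk+\by)-\omega(\bk))}\,h(\bk+\by)\overline{h(\bk)}\,d\bk\Big| .
\]
Write $\by=|\by|e$ and $\omega(\bk+\by)-\omega(\bk)=|\by|\psi(\bk)$, where
$\psi(\bk)=\int_0^1\partial_e\omega(\bk+\lambda\by)\,d\lambda$. All derivatives
of $\psi$ are bounded uniformly in $\by$. Since
$\partial_e^2\omega\ge m^2/\omega^3$ and $\omega$ is convex,
\[
\partial_e\psi(\bk)\ge m^2\big(\omega(\bk)+\omega(\bk+\by)\big)^{-3}.
\]
If $|s||\by|\ge1$, integrate by parts $d$ times in the direction $e$. The
resulting powers of $\omega(\bk)$ and $\omega(\bk+\by)$ are absorbed by the
decay of the two factors $h$. Thus for all $\by$ the inner integral is at most
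$\|h\|_*^2(1+|s||\by|)^{-d}$, with a suitable seminorm. Its integral over
$\by\in\R^{d-1}$ is a constant times $\|h\|_*^2|s|^{-(d-1)}$. \qed

\medskip
\noindent{\it The remaining cases of Proposition \ref{exist}.} Let $T=T_j(D)$.
By (\ref{cons}), we may change the test function by multiples of the
components of $q$.

\smallskip
{\it Case 1) $n=3$, or $n=4$ and $j\in\{1,4\}$.} Here the pole is never
reached. On $\supp T$ the vector $K=\sum_{l\ne j}k_l$ is either a sum of at
least two vectors from the same mass shell, or a sum of two vectors from
opposite shells. So $K^2\ge4m^2$ or $K^2\le0$, and $\varphi(K^2-m^2)$ vanishes
near $\supp T$. Since $k_j=q-K$, Taylor's formula writes
$\varphi(k_j^2-m^2)-\varphi(K^2-m^2)$ as a sum of components of $q$ times
multipliers. We may therefore replace $D$ by the smooth function
$D'=(1-\varphi(k^2-m^2))D$. Then $\delta(q)$ simply sets $k_j=-K$. At this
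point $D'=1/(K^2-m^2)$ if $D=\Delta^{\rm loc}_t$, and $D'=0$ for all other
propagators. So $T\delta(q)$ is a tempered measure which does not depend on
$t$.

\smallskip
{\it Case 2) $d=2$, $n=4$ and $j\in\{2,3\}$.} Write the three arguments
$k_l$, $l\ne j$, as $\pm p_1,\pm p_2,\pm p_3$, with $p_i$ on the forward shell.
If $q=0$ and $p_1=p_2=p_3=p$, then $(k_1,\dots,k_4)=(-p,-p,p,p)$. By (\ref{T})
and Taylor's formula, $M_4$ is therefore equal on $\supp T$ to a polynomial
combination of the components of $q$, $p_2-p_1$ and $p_3-p_1$. For $p,p'$ on
the forward shell, the parametrization $p=m(\cosh\vartheta,\sinh\vartheta)$
gives
\[
p-p'=\frac{p\wedge p'}{m^2+p\cdot p'}\,(p^1+p'^1,\ p^0+p'^0),\qquad
p\wedge p'=p^1p'^0-p^0p'^1 .
\]
The denominator is at least $2m^2$, so its reciprocal extends from the shells
to a multiplier. It thus suffices to treat test functions
$(k_l\wedge k_{l'})f$ with $l,l'\ne j$.

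These gain one power of decay, as in Klainerman's null form estimate \cite{Kl}.
Let $B_l=k_l^1\,\partial/\partial k_l^0+k_l^0\,\partial/\partial k_l^1$ and
$V=k_{l'}^0B_l-k_l^0B_{l'}$. The boost invariance of $\delta^\pm$ gives
$T\circ V=0$, and $Ve^{iq\cdot x}=ix^0(k_l\wedge k_{l'})e^{iq\cdot x}$. Hence
\[
x^0\,T[(k_l\wedge k_{l'})f](x)=i\,T[Vf](x).
\]
So $T[(k_l\wedge k_{l'})f]$ is dominated by $U_{(k_l\wedge k_{l'})f}$ for
$|x^0|\le1$ and by $U_{Vf}/|x^0|$ for $|x^0|\ge1$. As $\nu=1$, this majorant is
integrable by (\ref{vertex}), and its integral is bounded by a Schwartz norm of
$f$. It does not depend on $D$, and we conclude by dominated convergence as in
Section 4. \qed

\end{document}
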